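# The two-variable theory of the subword order has the complexity of Presburger arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every alphabet with at least two letters, the two-variable first-order theory of the subword order is complete for alternating doubly exponential time with polynomially many alternations. The lower bound needs no constants and improves the previous PSPACE lower bound. The upper bound holds even with arbitrary regular predicates.

## 1. Introduction

Write $u\sqsubseteq v$ if $u$ is a (scattered) subword of $v$. Following Karandikar and Schnoebelen [5], we consider three first-order logics over $(A^*,\sqsubseteq)$:

- the **pure** logic has only the relation $\sqsubseteq$;
- the **basic** logic also has a constant for every word;
- the **extended** logic also has predicates $x\in L$, with $L$ given by a regular expression or an NFA.

The full first-order theory is undecidable [7]. With constants, so are its three-variable fragment [5] and its existential fragment [4]. The two-variable fragment $\mathrm{FO}^2$ is decidable, and we determine its complexity.

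### Previous results

Karandikar and Schnoebelen [5] proved that the $\mathrm{FO}^2$ theory is PSPACE-hard. Following a sketch by Kuske, they also proved it decidable for the extended logic. They later gave a triply exponential time bound for the basic logic [6].

Kuske and Schwarz [8] improved this to doubly exponential space, and then to alternating doubly exponential time with linearly many alternations. Their bound allows threshold counting quantifiers and piecewise testable predicates, but not arbitrary regular predicates.

To my knowledge, PSPACE was the best lower bound for all these logics, and no elementary upper bound was known for the extended logic.

### New results

Let $\mathsf{A2EXP_{pol}}$ be the class of problems decided by alternating Turing machines in time $2^{2^{n^{O(1)}}}$ with $n^{O(1)}$ alternations. Presburger arithmetic is complete for this class [1]. All reductions are polynomial-time many-one reductions.

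**Theorem 1.** For every fixed alphabet $A$ with $|A|\ge2$, the pure $\mathrm{FO}^2$ theory of $(A^*,\sqsubseteq)$ is $\mathsf{A2EXP_{pol}}$-hard.

**Theorem 2.** The extended $\mathrm{FO}^2$ theory is decidable in alternating time $2^{2^{O(n^2)}}$ with $O(n)$ alternations, even if the alphabet is part of the input.

Hence the pure, basic and extended theories are all $\mathsf{A2EXP_{pol}}$-complete, and so is the counting logic of [8]. By the nondeterministic time hierarchy theorem, none of them is in NEXPTIME.

### Method

The lower bound builds on an idea of Masopust and Krötzsch [9]. A piecewise testable formalism cannot check computations of unbounded length, but a small description can single out a very long word. A computation can be written along this "ruler" and checked locally. They use an exponentially long ruler over a growing alphabet to prove that universality of their automata is PSPACE-hard.

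We construct a doubly exponential ruler over two letters by repeatedly passing from $N$ to $N(N-1)$. To keep the formula short, each round may use the previous formula only once. The classical way to arrange this [3] needs extra variables. We instead store several predicates in different regions of a single language.

The upper bound rests on a pumping lemma for the set of words comparable with every word of a regular language.

## 2. Notation and basic formulas

Formulas use $\neg,\wedge,\vee,\exists,\forall$ and the variables $x,y$. The size of a formula is its length as a string, so subformulas are not shared. Equality, the strict order $\sqsubset$ and incomparability $\perp$ are abbreviations. A formula $\varphi(x)$ defines a language, and $\varphi(y)$ is obtained by exchanging the two variables throughout.

For a language $L$, let ${\uparrow}L$ and ${\downarrow}L$ be the sets of superwords and subwords of its words. Let ${\uparrow_<}L$ and ${\downarrow_<}L$ be the sets of proper superwords and proper subwords. Each of these operations adds a constant to the size of a defining formula. In particular, "$|x|\ge j$" defines $({\uparrow_<})^jA^*$ and has a formula of size $O(j)$.

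In Sections 2–4, the alphabet $A$ is fixed, $k=|A|\ge2$, and all formulas are pure.

Let $B$ be the set of words with at most two distinct letters. For $x\in B$, let $\mathrm{hi}(x)$ be the largest number of occurrences of a letter in $x$, and let $\mathrm{lo}(x)=|x|-\mathrm{hi}(x)$. Both functions are monotone under $\sqsubseteq$. A word is *unary* if it is a power of one letter, and a *block* is a maximal nonempty unary factor.

For $w\in\{a,b\}^*$, let $[w]$ be the set of images of $w$ under injective maps $\{a,b\}\to A$. Put
$$E=\bigcup_{j\ge3}[ab^ja].$$

**Lemma 3.** The sets $B$ and $E$ are definable. Within $B$, "at least three blocks" and "at least four blocks" are definable, and "$\mathrm{hi}\ge j$" and "$\mathrm{lo}\ge j$" have formulas of size $O(j)$.

*Proof.* For $j=1,2$, let $U_j$ be the definable set of words of length $kj$ that have every word of length $j$ as a subword. Then $U_1$ is the set of permutations of $A$.

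Also $U_2=U_1U_1$. Indeed, for a word in $U_2$, the shortest prefix containing all letters ends with the first occurrence of some letter, so the remaining suffix must contain all letters too. The converse inclusion is clear.

Thus $P_1={\downarrow}U_1$ is the set of words without repeated letters, and $P_2={\downarrow}U_2$ equals $P_1P_1$. A word is unary iff it has no subword of length 2 in $P_1$. It lies in $B$ iff it has no subword of length 3 in $P_1$.

From now on we work within $B$. We have $\mathrm{hi}(x)\ge j$ iff $x$ has a unary subword of length $j$. We have $\mathrm{lo}(x)\ge j$ iff $x$ has a subword of length $2j$ with $\mathrm{hi}\le j$. Now define in turn:

1. $[aabb]$: length 4, $\mathrm{hi}=2$, and not in $P_2$.
2. $[aba]$: length 3, $\mathrm{hi}=2$, and not in ${\downarrow}[aabb]$.
3. $G=[aaba]\cup[abaa]$: length 4, $\mathrm{hi}=3$, and in ${\uparrow}[aba]$.
4. $E$: $\mathrm{hi}\ge3$, in ${\uparrow}[aba]$, and not in ${\uparrow}G$.
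5. $[abab]$: length 4, in $P_2$, and not in ${\downarrow}E$.

For item 4, a word avoids $G$ iff every letter occurring at least three times forms a single block. For item 5, the words of length 4 in $B\cap P_2$ form $[abab]\cup[abba]$.

The two block conditions are ${\uparrow}[aba]$ and ${\uparrow}[abab]$. ∎

## 3. A doubly exponential ruler

Partition $B$ into seven definable *regions*:

- $R_j$, for $0\le j\le4$: the words with $\mathrm{lo}=j$;
- $S$: the words with $\mathrm{lo}\ge5$ and at most three blocks;
- $T$: the words with $\mathrm{lo}\ge5$ and at least four blocks.

Thus $R_0$ is the set of unary words.

**Lemma 4.** Let $N\ge5$ and $u\in R_0$. Then $|u|>N(N-1)$ iff every $x\in T$ with $u\sqsubseteq x$ and $\mathrm{lo}(x)\ge N$ has a subword $y\in S$ with $\mathrm{lo}(y)\ge N$.

*Proof.* Say $u\in a^*$.

Suppose $|u|>N(N-1)$. Take such an $x$, and call its other letter $b$. Deleting surplus $b$'s gives a subword $a^{e_0}ba^{e_1}\cdots ba^{e_N}$. The $N$ numbers
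$$e_0+e_N,\quad e_1,\quad\dots,\quad e_{N-1}$$
sum to more than $N(N-1)$, so one of them is at least $N$. Accordingly, take $y=a^{e_0}b^Na^{e_N}$ or $y=b^ia^{e_i}b^{N-i}$.

Suppose $|u|\le N(N-1)$. Then $x=(a^{N-1}b)^N$ lies in $T$, contains $u$, and has $\mathrm{lo}(x)=N$. A subword with $\mathrm{lo}\ge N$ keeps every $b$, so it ends in $b$. It must also use two different $a$-blocks. It therefore has at least four blocks. ∎

**Proposition 5.** Let $K\ge5$, $N_0=K$ and $N_{i+1}=N_i(N_i-1)$. For $i\ge 0$ and every integer $e\ge-N_i$, the property $\mathrm{hi}(x)>N_i+e$ has a formula of size $O(K+i+|e|)$. The formula can be computed in time polynomial in $K+i+|e|$.

*Proof.* We modify a current language $L$, defined by a formula $\varphi$, through a sequence of instructions.

**Instructions.** Let $C$ be a region and $\gamma(x,y)$ a fixed formula. The instruction $C\leftarrow\exists\gamma$ leaves $L$ unchanged outside $C$. A word $x\in C$ belongs to the new language iff some $y$ with $\gamma(x,y)$ belongs to the old one. The new language is defined by
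$$\exists y\,\Big(\big((x\notin C\wedge y=x)\vee(x\in C\wedge\gamma(x,y))\big)\wedge\varphi(y)\Big).$$

Complementing $L$ is also an instruction. Complementing before and after $C\leftarrow\exists\gamma$ gives $C\leftarrow\forall\gamma$, in which "some $y$" becomes "every $y$". Each instruction uses $\varphi$ exactly once, so it adds only a constant to the size.

Say that $C$ *shows* a property if $L\cap C$ is the set of words of $C$ with that property. For distinct $p,q\in\{1,2,3,4\}$, say that $L$ *stores $N$ at $(p,q)$* if
$$R_p\text{ shows }\mathrm{hi}>N\qquad\text{and}\qquad R_q\text{ shows }\mathrm{hi}\le N.$$

**Duality.** If $L$ stores $N$ at $(p,q)$, then its complement stores $N$ at $(q,p)$. Suppose that a sequence of instructions makes $C$ show a property whenever $N$ is stored at $(q,p)$. Complement before and after that sequence. The result makes $C$ show the negated property whenever $N$ is stored at $(p,q)$. Regions left unchanged by the original sequence are still left unchanged.

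Assume now that $N\ge5$ is stored at $(p,q)$.

**Computing $\mathrm{lo}\ge N$.** For $C\in\{S,T\}$, execute:

1. $C\leftarrow\exists\,(y\sqsubseteq x\wedge y\in R_p)$;
2. $C\leftarrow\forall\,\big((x\sqsubset y\wedge y\in C)\vee(y\sqsubseteq x\wedge y\in R_q)\big)$;
3. $C\leftarrow\exists\,(y\sqsubseteq x\wedge y\in C)$.

Every $x\in C$ has subwords in $R_p$ and in $R_q$ with the same value of $\mathrm{hi}$ as $x$. So after step 1, $C$ shows $\mathrm{hi}>N$.

After step 2, $C$ shows the property "$\mathrm{hi}(x)\le N$, and every proper superword in $C$ has $\mathrm{hi}>N$". This is equivalent to $\mathrm{lo}(x)=\mathrm{hi}(x)=N$. Indeed, if $\mathrm{hi}(x)\le N$ and $\mathrm{lo}(x)<N$, then doubling an occurrence of the rarer letter stays in $C$ and keeps $\mathrm{hi}\le N$. If both counts are $N$, then every proper superword in $B$ has $\mathrm{hi}>N$.

After step 3, $C$ shows $\mathrm{lo}\ge N$. This is because a word of $C$ with $\mathrm{lo}\ge N$ has a subword in $C$ with both counts equal to $N$. For $C=T$, keep an alternating subword of length four while deleting.

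Only $C$ has changed. By duality, we can instead make $C$ show $\mathrm{lo}<N$.

**Computing $\mathrm{hi}>N(N-1)$.** Let $t\in\{1,2,3,4\}\setminus\{p,q\}$. First make $S$ show $\mathrm{lo}\ge N$ and make $T$ show $\mathrm{lo}<N$. Then execute:

4. $T\leftarrow\exists\,\big(y=x\vee(y\sqsubseteq x\wedge y\in S)\big)$;
5. $R_0\leftarrow\forall\,(x\sqsubseteq y\wedge y\in T)$;
6. $R_t\leftarrow\exists\,(y\sqsubseteq x\wedge y\in R_0)$.

After step 4, $T$ shows "$\mathrm{lo}<N$, or some subword in $S$ has $\mathrm{lo}\ge N$". By Lemma 4, $R_0$ shows $\mathrm{hi}>N(N-1)$ after step 5. So does $R_t$ after step 6. Among $R_1,\dots,R_4$, only $R_t$ has changed.

By duality, we can next make the remaining region $R_{t'}$ among these four show $\mathrm{hi}\le N(N-1)$. Now $N(N-1)$ is stored at $(t,t')$. The instructions used do not depend on $N$.

**Iteration.** By Lemma 3, a formula of size $O(K)$ stores $K$ at $(1,2)$. After $i$ rounds, a formula of size $O(K+i)$ stores $N_i$ at some $(p,q)$.

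Let $D_m$ be the set of unary words of length at most $m$. Then
$$D_{N_i}=R_0\cap{\downarrow}(L\cap R_q),\qquad D_{m-1}={\downarrow_<}D_m,\qquad D_{m+1}=R_0\setminus{\uparrow_<}(R_0\setminus D_m).$$
Finally, $\mathrm{hi}(x)>m$ iff $x\in{\uparrow}(R_0\setminus D_m)$. ∎

Each $N_i$ is divisible by $K$. Since $N_{i+1}-1\ge(N_i-1)^2$, we have for $n\ge1$
$$N_n/K=\prod_{i<n}(N_i-1)\ \ge\ (K-1)^{2^{n-1}}\ \ge\ 2^{2^n}.\tag{1}$$

## 4. Proof of Theorem 1

Fix a problem in $\mathsf{A2EXP_{pol}}$ and an input $w$. In this section, *definable* means defined by a formula computable in time polynomial in $|w|$.

### 4.1 Computations as quantified constraints

By standard normalizations, we can compute in polynomial time numbers $n,r\ge1$, written in unary, and an alternating machine $M$ with the following properties.

- $M$ has one tape, with squares $1,2,\dots$, and never moves off its left end.
- Started on square 1 of the blank tape, $M$ accepts iff $w$ is a yes-instance.
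- Each state has a *phase* in $\{1,\dots,r\}$. Phases never decrease. Odd phases are existential and even phases are universal.
- Each state and tape symbol has two transitions, numbered 0 and 1, which may coincide.
- Every run reaches an accepting or rejecting state within $2^{2^n}-2$ steps. Its configuration then stays fixed.

Let $Z$ consist of a separator $\#$, the tape symbols, and the *head symbols* $(\sigma,q,c)$. Here $\sigma$ is a tape symbol, $q$ is a non-rejecting state, and $c\in\{0,1\}$ names the transition to be taken.

Let $\Gamma_1,\dots,\Gamma_r$ be disjoint copies of $\{0,1\}$, and let $\Gamma_{r+1}=Z^3$. Call the elements of these sets *labels*, and let $g$ be their total number. With $N_i$ as in Proposition 5, put
$$K=6g+3,\qquad W=N_n/K,\qquad N=N_{n+1},\qquad \Lambda=N/K=W(KW-1).$$
By (1), $W\ge2^{2^n}$. View the *cells* $0,\dots,\Lambda-1$ as a table with rows of length $W$. There are at least $W$ rows.

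Functions $f_j\colon\{0,\dots,\Lambda-1\}\to\Gamma_j$, for $j\le r$, determine a run of $M$: at time $\tau$, on square $h$ and in phase $j$, take transition $f_j(\tau W+h)$.

The run before phase $j$ depends only on $f_1,\dots,f_{j-1}$. Different steps read different cells, so varying $f_j$ produces exactly the possible continuations through phase $j$. Hence $M$ accepts iff, with $f_1,\dots,f_r$ quantified as $\exists f_1\forall f_2\cdots$, the determined run accepts.

A final function $f_{r+1}$, with values in $Z^3$, certifies acceptance. Its middle components list the successive configurations, each preceded by $\#$. We require:

1. The middle component is $\#$ in cell 0, an initial head symbol (with either bit) in cell 1, and blank in cells $2,\dots,W-1$.
2. The last two components in cell $i$ equal the first two components in cell $i+1$.
3. If the middle component in cell $i$ is a head symbol of phase $j$, then its bit is $f_j(i)$.
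4. The middle component in cell $i+W$ is the symbol that one step of $M$ produces from the triple in cell $i$. The separator reproduces itself, and the bit of a new head symbol is left free.

Conditions 2 and 4 apply when both cells exist. By induction on the rows, the conditions force the middle components to spell the determined run. Since $Z$ omits rejecting states, they can be met iff that run accepts.

The conditions amount to a polynomial list of forbidden patterns of two kinds:

- a *unary pattern* $(\alpha,[i,i'])$: label $\alpha$ occurs in a cell of the interval $[i,i']$, which is $[0,0]$, $[1,1]$ or $[2,W-1]$;
- a *binary pattern* $(\alpha,\beta,\delta)$: labels $\alpha$ and $\beta$ occur in cells $i$ and $i+\delta$ for some $i$. Here $\delta\in\{0,1,W\}$, and $\alpha\ne\beta$ if $\delta=0$.

Let $Q_1,\dots,Q_r$ alternate, starting with $\exists$, and let $Q_{r+1}=\exists$. Then $w$ is a yes-instance iff
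$$Q_1f_1\cdots Q_{r+1}f_{r+1}:\ \text{no forbidden pattern occurs}.\tag{2}$$

### 4.2 Words as sets of points

Every numerical threshold below is within $3K$ of $0$, of $KW=N_n$, or of $N$. By Lemma 3 and Proposition 5, comparisons of $\mathrm{hi}$ with these thresholds are definable.

The *points* are $0,\dots,N$, and the *endpoints* are $0$ and $N$. The *mirror image* of $p$ is $\bar p=N-p$. The *gap* of a pair $\{p,q\}$ is $|p-q|$. A set of points is *sparse* if all its pairs have gap at least 3.

A word *codes* a sparse set $X$ if it lies in
$$[a^{e_0}ba^{e_1}\cdots ba^{e_N}],\qquad\text{where } e_p=1\text{ for }p\in X\text{ and }e_p=0\text{ otherwise}.$$
Since $|X|\le N/3+1<N$, the letter playing the role of $b$ is determined. So a word codes at most one set.

Call a family of sparse sets definable if the set of all codes of its members is definable.

**Lemma 6.**

(a) Let $x$ code $X$. The sets coded by subwords of $x$ are exactly the subsets of $X$. The sets coded by superwords of $x$ are exactly the sparse supersets of $X$. Proper subwords and superwords correspond to proper inclusions.

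(b) The following families are definable: all sparse sets; the singletons; the singletons $\{0\}$ and $\{N\}$; and the pairs with gap at least $d$, for any threshold $d\ge3$.

*Proof.* (a) An embedding between two codes must match the $N$ occurrences of their frequent letter in order. It therefore sends each remaining letter to the same point. Conversely, an inclusion of sparse sets is realized by deleting or inserting occurrences of the rare letter.

(b) The words of $B$ with $\mathrm{hi}=N$ and $\mathrm{lo}=2$ form the sets $[b^iab^jab^l]$ with $i+j+l=N$. For $d\ge3$, such a word has $j\ge d$ iff it has a subword in $E$ with $\mathrm{hi}\ge d$.

A word of $B$ is a code iff it has $\mathrm{hi}=N$ and each of its subwords with $\mathrm{hi}=N$ and $\mathrm{lo}=2$ has $j\ge3$. For the "if" direction, choose a letter with $N$ occurrences, and keep all of them together with any two occurrences of the other letter. The "only if" direction is immediate.

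Finally, a code of $X$ has $\mathrm{lo}=|X|$, and a code of $\{p\}$ has at most two blocks iff $p$ is an endpoint. ∎

Thus definable families are closed under Boolean operations and under quantification over subsets and sparse supersets, proper or not. In particular, the maximal members of a definable family form a definable family. We identify points with singletons.

### 4.3 Encoding the table

Identify the labels with the numbers $3,6,\dots,3g$. Since $K=6g+3$, the $2g$ residues $\pm\alpha\bmod K$ are distinct and nonzero.

The pure logic cannot distinguish a word from its reversal, so we encode two independent copies of the table. Label $\alpha$ in cell $i$ is represented by the point $Ki+\alpha$ in the first copy, and by its mirror image in the second. All these points are distinct multiples of 3, so every set of them is sparse.

Say that $p$ has *type* $\alpha$ if $p\equiv\pm\alpha\pmod K$. Since $K\mid N$, these are exactly the points that represent label $\alpha$.

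**Residue classes are definable.** A set $F$ is a full residue class modulo $K$ within $\{0,\dots,N\}$ iff

- $F$ is maximal among the sets whose pairs all have gap at least $K$, and
- no pair in $F$ has gap strictly between $K$ and $2K$.

Indeed, maximality forces $\min F<K$ and $\max F>N-K$, and it forces consecutive elements to differ by less than $2K$. The second condition then makes each such difference $K$. The converse is clear.

**Types are definable.** We have $p\in\{\alpha,\bar\alpha\}$ iff $p$ is not an endpoint and lies in a pair of gap $\alpha$ that contains an endpoint. A point has type $\alpha$ iff it lies in a residue class containing $\alpha$ or $\bar\alpha$.

**Occurrences of unary patterns are definable.** The occurrences of $(\alpha,[0,0])$ in the two copies are the points $\alpha$ and $\bar\alpha$. For $i\ge1$, a point $p$ is an occurrence of $(\alpha,[i,i'])$ in one of the copies iff $p\notin\{\alpha,\bar\alpha\}$ and $p$ lies in a pair that

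- contains $\alpha$ or $\bar\alpha$,
- is contained in a residue class, and
- has gap in $[Ki,Ki']$.

**Occurrences of binary patterns are definable.** Put $d=K\delta+\beta-\alpha$, a nonzero multiple of 3. We claim that the occurrences of $(\alpha,\beta,\delta)$ in the two copies are exactly the pairs $\{p,q\}$ of gap $|d|$ with $p$ of type $\alpha$ and $q$ of type $\beta$.

Every occurrence has this form. Conversely, take such a pair, and mirror it if necessary so that $p\equiv\alpha\pmod K$.

- If $q=p+d$, the pair is an occurrence.
- If $q=p-d$, then $2\alpha-\beta\equiv\pm\beta\pmod K$. Since $K$ is odd and $\alpha\not\equiv0$, this gives $\alpha=\beta$. Then $q\equiv\alpha$ and $p=q+d$, so the pair is again an occurrence.

This proves the claim. The condition on types is definable: the pair contains a point of type $\alpha$, contains a point of type $\beta$, and contains only points of these types.

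It follows that the family $\mathcal G$ of sparse sets containing no occurrence of a forbidden pattern is definable.

**Assignments are definable.** For $1\le j\le r+1$, consider the sets in which

- every point has a type in $\Gamma_1\cup\dots\cup\Gamma_j$, and
- no pattern $(\alpha,\beta,0)$ occurs with distinct $\alpha,\beta$ from the same $\Gamma_l$.

Let $\mathcal V_j$ be the family of maximal such sets. A member of $\mathcal V_j$ chooses exactly one label of $\Gamma_l$ for each $l\le j$, each cell and each copy. It therefore represents a pair of tuples $(f_1,\dots,f_j)$ and $(f'_1,\dots,f'_j)$. Its supersets in $\mathcal V_{j+1}$ represent all extensions by functions $f_{j+1},f'_{j+1}$.

### 4.4 The sentence

Consider the statement
$$Q_1X_1\in\mathcal V_1\quad Q_2X_2\in\mathcal V_2\ (X_2\supseteq X_1)\quad\cdots\quad Q_{r+1}X_{r+1}\in\mathcal V_{r+1}\ (X_{r+1}\supseteq X_r):\quad X_{r+1}\in\mathcal G.$$
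Each quantifier refers only to the preceding set. By Lemma 6, the statement is expressed by a pure sentence that uses $x$ and $y$ alternately.

The sentence is computable in polynomial time. The definitions in Sections 4.2 and 4.3 are nested to constant depth, each combines polynomially many earlier formulas, and the final prefix uses each $\mathcal V_j$ once.

The sentence asserts
$$Q_1(f_1,f'_1)\cdots Q_{r+1}(f_{r+1},f'_{r+1}):\ \text{neither copy contains a forbidden pattern}.$$
Over nonempty domains, both quantifiers satisfy
$$Q(f,f')\,\big(\Phi(f)\wedge\Psi(f')\big)\iff Qf\,\Phi(f)\ \wedge\ Qf'\,\Psi(f').$$
Applying this from the inside out turns the sentence into the conjunction of two copies of (2). So it is true iff $w$ is a yes-instance. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Now $A$ is any alphabet of size $k\ge1$.

### 5.1 Tame languages

For $m\ge2$, call a language $L$ *$m$-tame* if:

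- **(T1)** every run of its minimal complete deterministic automaton from the initial state visits at most $m$ distinct states;
- **(T2)** there is $p$ with $1\le p\le m$ such that, for all words $u,v,w$ and all sufficiently large $t$,
$$uv^tw\in L\iff uv^{t+p}w\in L.$$

By (T1), every state is reached by a word of length less than $m$, so $L$ is regular. Also, every $m$ consecutive steps of a run contain a nonempty loop, and strongly connected components have at most $m$ states. The states reached by $uv^t$ form a periodic sequence for $t\ge m$, so (T2) holds for all $t\ge m$.

The product construction shows that any Boolean combination of languages that are respectively $m_1$-tame, …, $m_s$-tame is $(m_1\cdots m_s)$-tame.

Write $u\sim_hv$ if $u$ and $v$ have the same subwords of length at most $h$. This is a congruence. A language is *$h$-piecewise testable* ($h$-PT) if it is a union of its classes. The bound in the next proof is due to Masopust and Thomazo [10].

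**Lemma 7.** For $h\ge1$, every $h$-PT language is $(h+1)^k$-tame.

*Proof.* Condition (T2) holds with $p=1$, since $v^t\sim_hv^{t+1}$ for $t\ge h$.

For (T1), let $c(k,h)$ be the largest number of $\sim_h$-classes among the prefixes of a word with at most $k$ distinct letters. Then $c(0,h)=c(k,0)=1$.

Write a nonempty word as $w_1aw_2$, where $w_1a$ is the shortest prefix containing all its letters. The prefixes of $w_1$ contribute at most $c(k-1,h)$ classes. For a prefix $u$ of $w_2$, the $\sim_{h-1}$-class of $u$ determines the $\sim_h$-class of $w_1au$, because the first letter of any subword can be matched in $w_1a$. Hence
$$c(k,h)\le c(k-1,h)+c(k,h-1),$$
and $c(k,h)\le\binom{h+k}{k}\le(h+1)^k$. ∎

**Lemma 8.** If $L$ is $m$-tame, then ${\uparrow_<}L$ and ${\downarrow_<}L$ are $2m$-PT.

*Proof.* By deleting loops, every word of $L$ has a subword in $L$ of length less than $m$. So the minimal words of the upward closed language ${\uparrow_<}L$ have length at most $m$, and this language is $m$-PT.

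For ${\downarrow_<}L$, consider an accepting run. It passes through strongly connected components $C_0,\dots,C_j$, with $j<m$, using connecting letters $a_1,\dots,a_j$. Let $A_i$ be the set of letters on transitions inside $C_i$, and put
$$H=A_0^*\{a_1,\varepsilon\}A_1^*\cdots\{a_j,\varepsilon\}A_j^*.$$
Every word over $A_i$ is a subword of the label of a path between any two given states of $C_i$. So ${\downarrow}L$ is the union of these finitely many products $H$, and ${\downarrow_<}L$ is the union of the sets ${\downarrow_<}H$.

If all $A_i$ are empty, then ${\downarrow_<}H$ contains only words of length less than $m$, so it is $m$-PT.

Otherwise ${\downarrow_<}H=H$. The product $H$ has at most $2m-1$ factors. Each nonempty left quotient of $H$ is obtained by dropping some initial factors, so $H$ has a DFA with at most $2m+1$ states. The complement of $H$ is upward closed, and by deleting loops its minimal words have length at most $2m$. Thus $H$ is $2m$-PT. ∎

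### 5.2 Incomparability

Put $I(L)=\{x : x\perp z\text{ for some }z\in L\}$. The next lemma is the step that allows arbitrary regular predicates.

**Lemma 9.** If $L$ is $m$-tame, then $I(L)$ is $m^{10k}$-tame.

*Proof.* If $L$ is finite, its words have length less than $m$. Then $I(L)$ is $m$-PT, and Lemma 7 applies.

Assume that $L$ is infinite. Let $C=A^*\setminus I(L)$ be the set of words comparable with every word of $L$. We show that $C$ is $25m^5$-tame. This suffices because $25m^5\le m^{10}$.

**Step 1: the shape of the words.** Call a nonempty word $v$ a *short loop* if $|v|\le2m$ and $v$ labels a loop at a state on an accepting run for $L$. Then $uv^*w\subseteq L$ for some $u,w$ of length less than $m$.

For $x\in C$, take the least $j$ with $|uv^jw|\ge|x|$. Then $x$ is obtained from $uv^jw$ by fewer than $2m$ deletions. Consequently:

> $(*)$ For each short loop $v$, every word of $C$ is a concatenation of at most $4m$ pieces, each a letter or a factor of $v^\omega$.

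Fix a short loop of length $\ell\le m$. Call a word *periodic* if any two of its letters at distance $\ell$ agree. By $(*)$, every word of $C$ consists of at most $4m$ periodic pieces.

If all words of $C$ have length less than $24m^2$, then $C$ is $(24m^2+1)$-tame and we are done. So let $x\in C$ have length at least $24m^2$.

Let $v'$ be any short loop. Apply $(*)$ to $x$ for both loops, and take the common refinement of the two factorizations. It has at most $8m$ pieces, so one has length at least $3m\ge\ell+|v'|$. This piece is periodic and contains every factor of $(v')^\omega$ of length $\ell+1$. Hence $v'$ is periodic.

Now consider a strongly connected component met by an accepting run. Any path of length $\ell+1$ inside it extends to a short loop, so every path inside it has a periodic label. Therefore every word of $L$ consists of at most $2m$ periodic pieces.

**Step 2: pumping.** Let $p$ be as in (T2) for $L$, and put $P=p\ell\le m^2$. To *pump* a periodic factor means to double or delete $P$ consecutive letters of it. Since $\ell\mid P$, the result is periodic and does not depend on which $P$ letters are chosen.

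*Claim.* Let $x'$ arise from $x$ by pumping a periodic factor of length at least $5m^4$. If $x\in I(L)$, then $x'\in I(L)$.

Take $z\in L$ with $z\perp x$. The pumped factor contains at least $m$ full periods before and after pumping, so $x\sim_mx'$ and $|x'|\ge m$. If $|z|<m$, it follows that $z\perp x'$.

Suppose $|z|\ge m$. We first arrange that $|x|$ and $|z|$ differ by less than $m$.

- If $|z|\ge|x|+m$, delete loops of length at most $m$ until $|x|\le|z|<|x|+m$. This preserves $x\not\sqsubseteq z$.
- If $|z|\le|x|-m$, repeat a loop of length at most $m$ until $|x|-m<|z|\le|x|$. This preserves $z\not\sqsubseteq x$.

In both cases $z$ stays in $L$, and the length inequality shows that it stays incomparable with $x$.

As $z$ has at most $2m$ periodic pieces, there is an interval $J$ of positions on which both $x$ and $z$ are periodic. We can take $J$ inside the given factor of $x$, with
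$$|J|\ge(5m^4-m)/(2m)\ge2m^3.$$
Pump both words within $J$, in the direction that turns $x$ into $x'$. Call the other result $z'$. Since $J$ contains at least $m+p$ full periods, (T2) gives $z'\in L$.

The interval $J$ becomes an interval $J'$ on which both $x'$ and $z'$ are periodic, and $|J'|\ge2m^3-m^2\ge mP+m$.

Suppose that the shorter of $x',z'$ embeds in the longer. The embedding has the form $i\mapsto i+s(i)$, where $s$ is nondecreasing with values in $\{0,\dots,m-1\}$. Among the first $mP$ positions of $J'$, there are $P$ consecutive ones on which $s$ is constant. Their images are $P$ consecutive positions of $J'$.

Undo the pumping by deleting or doubling these two matched factors. This gives an embedding between $x$ and $z$, a contradiction. So $x'\perp z'$, which proves the claim.

**Step 3: tameness.** Let $f$ be periodic with $|f|\ge5m^4$, and let $f'$ be its periodic extension by $P$ letters. The claim, applied in both directions, gives
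$$ufw\in C\iff uf'w\in C\qquad\text{for all }u,w.\tag{3}$$
So the minimal automaton of $C$ visits at most $5m^4+P\le6m^4$ states while reading a periodic piece. A prefix of a word of $C$ has at most $4m$ such pieces, and all other words lead to the rejecting sink. This gives (T1) with bound $24m^5+1$.

For (T2), fix $u,w$ and $v\ne\varepsilon$. If $uv^tw\in C$ for only finitely many $t$, there is nothing to prove. Otherwise $v^\omega$ has arbitrarily long periodic factors, so it is periodic. For large $t$, applying (3) $|v|$ times gives $uv^tw\in C\iff uv^{t+P}w\in C$. So (T2) holds with the number $P\le m^2$. ∎

### 5.3 The decision procedure

We bound the lengths of witnesses and then evaluate the sentence directly. This is the method of Ferrante and Rackoff [2], also used in [8].

**Lemma 10.** Let $L$ be $m$-tame and $\rho\in\{=,\sqsubset,\sqsupset,\perp\}$. If $x\mathrel\rho y$ for some $y\in L$, then there is such a $y$ with $|y|\le m(|x|+2)$.

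*Proof.* The cases $=$ and $\sqsupset$ are trivial. For $\perp$, delete loops as in Step 2 above until $|y|<|x|+m$. For $\sqsubset$, mark $|x|+1$ positions of $y$ that include an occurrence of $x$. Then delete loops until each of the $|x|+2$ unmarked factors has length less than $m$. ∎

Let $n$ be the size of the input, including the alphabet and the predicates. Atoms involving constants can be replaced by truth values or by predicates with linearly many states. Write $\forall$ as $\neg\exists\neg$.

We compute bounds $m_q$ such that every subformula with at most one free variable and quantifier depth at most $q$ defines an $m_q$-tame language.

At depth 0, such a language has a DFA with $s=2^{O(n)}$ states. It satisfies (T2) with $p=s!$. So we can take $m_0=2^{2^{O(n)}}$.

Consider $\exists y\,\psi(x,y)$ of depth $q+1$. The formula $\psi$ is a Boolean combination of order atoms and at most $n$ formulas $\alpha_i(x)$ and $\beta_j(y)$ of depth at most $q$. Fix truth values $\tau$ for the $\alpha_i$, and fix the relation $\rho\in\{=,\sqsubset,\sqsupset,\perp\}$ between $x$ and $y$. Then $\psi$ reduces to $y\in L_{\tau,\rho}$, where $L_{\tau,\rho}$ is a Boolean combination of the languages of the $\beta_j$. This language is $m_q^{\,n}$-tame.

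By Lemmas 7–9, each of the at most $4\cdot2^n$ languages
$$\{x : x\mathrel\rho y\text{ for some }y\in L_{\tau,\rho}\}$$
is $m_q^{\,10kn}$-tame. The formula $\exists y\,\psi$ defines a Boolean combination of these languages and those of the $\alpha_i$. Allowing for further Boolean combinations, and using $k\le n$, we can take
$$m_{q+1}=m_q^{\,2^{O(n)}}.$$
Since the depth is at most $n$, all the languages $L_{\tau,\rho}$ are $m$-tame for a single bound $m=2^{2^{O(n^2)}}$.

By Lemma 10, each quantifier may be restricted to words of length at most $m(\lambda+2)$, where $\lambda$ is the length of the current value of the other variable. Start with both variables empty. Then all values have length at most $(3m)^n=2^{2^{O(n^2)}}$.

Push negations down to the atoms and evaluate the restricted sentence on an alternating machine. Atoms are evaluated in time polynomial in $n$ and the word lengths. The machine runs in time $2^{2^{O(n^2)}}$ and makes $O(n)$ alternations. This proves Theorem 2. ∎
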